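\documentclass[11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{The spectrum of the infinitesimal monodromy and Poncelet polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under iteration of the pentagram map, a convex polygon shrinks to a point. Glick identified that point as an eigenvector of an operator built from the vertices, and Aboud and Izosimov recognized the operator as the infinitesimal monodromy of the polygon. In the present paper we ask which values the infinitesimal monodromy can take. We prove two sharp inequalities for its eigenvalues, valid for all convex $n$-gons. Equality holds in the first exactly for projectively regular polygons, and in the second exactly for Poncelet polygons. For $n\ge 6$, every real spectrum allowed by these inequalities occurs. The real spectra therefore fill a convex region, whose boundary we give in terms of elliptic functions.
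\end{abstract}

\section{Introduction}

Join every vertex of a planar polygon $P$ to its second neighbors, and intersect each of these diagonals with the next one. The resulting polygon is the image of $P$ under the pentagram map of R.\,Schwartz \cite{Sch}, who proved that the iterates of a convex polygon shrink to a point. M.\,Glick \cite{Gl} found a formula for that point. Lift the vertices of an $n$-gon $P$ to vectors $V_j\in\R^3$, $j\in\Z/n\Z$, and set
\begin{equation}\label{eq:G}
G_P(V):=nV-\sum_{j}\xi_j(V)\,V_j,\qquad
\xi_j(V):=\frac{|V_{j-1},V,V_{j+1}|}{|V_{j-1},V_j,V_{j+1}|},
\end{equation}
where bars denote determinants. The operator $G_P$ has trace $2n$, it is preserved by the pentagram map, and the limit point is one of its eigenvectors.

Q.\,Aboud and A.\,Izosimov \cite{AI} explained where this operator comes from. The scaling symmetry of the pentagram map opens $P$ into a family of twisted polygons $P_z$ with $P_1=P$. Their theorem says that the derivative at $z=1$ of the monodromy of $P_z$, called the \emph{infinitesimal monodromy}, equals $G_P$ modulo scalars. J.-B.\,Stiegler \cite{St} extended this computation to other polygonal dynamics with a scaling symmetry, in any dimension.

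These results compute the infinitesimal monodromy of a given polygon, but do not say which operators arise. The closest work on that question is by M.\,Zwierzy\'nski \cite{Zw}. He shows that for pentagons the spectrum of $G_P$ depends on a single invariant, which he bounds in the convex case. For convex hexagons he proves that two spectral coefficients are positive. He also expresses in Jacobi functions the spectrum of the projective map relating a Poncelet polygon to its second pentagram image. We know of no earlier sharp bounds for general $n$.

Throughout the paper, $n\geq5$. If $P$ is convex, then $G_P$ has a simple positive eigenvalue $\lambda_1$ which exceeds the moduli of the other two eigenvalues $\lambda_2,\lambda_3$ (see Section~\ref{sec:back}). The latter may be real or complex conjugate. We call a convex polygon \emph{Poncelet} if it is inscribed in one ellipse and circumscribed about another.

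For a modulus $0\le k<1$ with quarter period $K$, put $k'^2=1-k^2$, $h=2K/n$, and
\[
s=\sn h,\quad c=\cn h,\quad d=\dn h,\quad C=\cn 2h,\quad D=\dn 2h,\quad \sigma=\frac{Z(h)}{k^2scd}.
\]
Here $Z$ is Jacobi's zeta function, and $\sigma=1/2$ for $k=0$. Define
\begin{equation}\label{eq:Lambda}
\Lambda_1=n+\frac{nC(1-k^2c^2\sigma)}{D-C},\qquad
\Lambda_2=n-\frac{nk'^2\sigma}{D-C},\qquad
\Lambda_3=n-\frac{nD(1-d^2\sigma)}{D-C}.
\end{equation}
As $k$ ranges over $[0,1)$, the values of $\Lambda_1$ fill the ray $[\lambda_*,\infty)$, where
\[
\lambda_*:=\frac{n}{1-\cos(2\pi/n)}.
\]
We will see that the rule $\Phi_n(\Lambda_1(k)):=|\Lambda_2(k)-\Lambda_3(k)|$ defines an increasing concave function on this ray. Our main result is as follows.

\begin{theorem}\label{thm}
\begin{enumerate}
\item[(a)] Every convex $n$-gon satisfies $\lambda_1\ge\lambda_*$. Equality holds if and only if the polygon is projectively regular.
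\item[(b)] Every convex $n$-gon satisfies $(\lambda_2-\lambda_3)^2\le\Phi_n(\lambda_1)^2$. Equality holds if and only if the polygon is Poncelet.
\item[(c)] Let $n\ge6$. Real numbers $\lambda_1\ge\lambda_2\ge\lambda_3$ form the spectrum of $G_P$ for some convex $n$-gon $P$ if and only if
\[
\lambda_1+\lambda_2+\lambda_3=2n,\qquad \lambda_1\ge\lambda_*,\qquad \lambda_2-\lambda_3\le\Phi_n(\lambda_1).
\]
\end{enumerate}
\end{theorem}

The restriction in (c) is needed because every convex pentagon is Poncelet. Part (a) says that the scaling opens up every convex polygon at a definite rate, and the regular polygon at the smallest one. Part (b) says that one equation on the spectrum of a $3\times3$ matrix detects Poncelet polygons, although their projective classes form only a two-parameter family in a space of dimension $2n-8$. This may be compared with Izosimov's theorem \cite{Iz} that, for odd $n$, convex Poncelet polygons are the convex polygons projectively equivalent to their pentagram images.

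\begin{corollary}\label{cor}
\begin{enumerate}
\item[(i)] For a convex $n$-gon, every real eigenvalue of $G_P$ other than $\lambda_1$ is less than $2$. This constant is optimal for each $n$.
\item[(ii)] Poncelet polygons are stable under the pentagram map. Namely, let $U$ be a neighborhood of the Poncelet locus in the space of projective classes of convex $n$-gons. Then every Poncelet polygon has a neighborhood whose orbits never leave $U$.
\end{enumerate}
\end{corollary}

The idea of the proof is to pair $G_P$ with a test operator $A$. The trace of $AG_P$ is expressed through the trace of a periodic Jacobi operator whose three largest eigenvalues are those of $A$. This leads to an extremal problem for polynomials in one variable. After recalling the background in Section~\ref{sec:back}, we solve that problem in Section~\ref{sec:trace}. In Section~\ref{sec:test} we show that every convex polygon admits a suitable $A$. Section~\ref{sec:pon} identifies the extremal operators with Poncelet polygons, and Section~\ref{sec:proof} completes the proof.

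Several ingredients have precedents. Our Jacobi operators are relatives of the Colin de Verdi\`ere matrices of polytopes \cite{Izm}. The topological choice of $A$ is in the spirit of Hersch's balancing argument \cite{He}. Chebyshev-type problems for discriminants were used by Korotyaev and Kutsenko and by Golinskii, see \cite{Go}. The extremal operator is the one associated with Toda's cnoidal wave \cite{To}.

One question remains open. When $\lambda_2,\lambda_3$ are not real, parts (a) and (b) still hold, but we do not determine how negative $(\lambda_2-\lambda_3)^2$ can be for a given $\lambda_1$.

\section{Background: positivity and periodic Jacobi operators}\label{sec:back}

We always lift a convex polygon so that $|V_i,V_j,V_l|>0$ whenever $i,j,l$ are in cyclic order. Let $\mathcal C$ be the cone spanned by the $V_j$, and let $T_j:=|V_{j-1},V_j,V_{j+1}|$. By Cramer's rule,
\begin{equation}\label{eq:pos}
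G_P(V)=\sum_j\frac{|V,V_j,V_{j+1}|\,V_{j-1}+|V_{j-1},V_j,V|\,V_{j+1}}{T_j}.
\end{equation}
As Glick observed \cite[Section 4]{Gl}, it follows that $G_P$ maps $\mathcal C\setminus\{0\}$ into the interior of $\mathcal C$. The Perron--Frobenius theorem for cones \cite[Chapter 1]{BP} then gives a simple eigenvalue $\lambda_1>|\lambda_2|,|\lambda_3|$. Its eigenvector $X$ lies in the interior of $\mathcal C$, and its eigencovector $L$ is positive on $\mathcal C\setminus\{0\}$. Up to scale, these are the only eigenvector in $\mathcal C$ and the only eigencovector nonnegative on $\mathcal C$. In particular, $X$ is the limit point.

\begin{remark}
Positivity also confirms the expectation in \cite{AI} that the center of the spiral $P_z$ tends to the limit point. The monodromy of $P_z$ is represented by $M_z=I+(z-1)G_P+O((z-1)^2)$. For $z>1$ close to $1$, this matrix has a simple dominant eigenvalue, whose eigenvector $X_z$ and eigencovector $L_z$ tend to $X$ and $L$. Since $L_z$ does not vanish at the first $n$ vertices of $P_z$, the vertices converge to $X_z$ as their index goes to $+\infty$. For $z<1$, use $M_z^{-1}$ and let the index go to $-\infty$.
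\end{remark}

A \emph{periodic Jacobi operator} acts on $n$-periodic sequences by
\[
(J\psi)_j=\alpha_j\psi_{j+1}+\kappa_j\psi_j+\beta_j\psi_{j-1},
\]
where the coefficients are real and $n$-periodic. Suppose that all $\alpha_j,\beta_j$ are positive. Replacing both $\alpha_j$ and $\beta_{j+1}$ by $b_j:=\sqrt{\alpha_j\beta_{j+1}}$, we get a symmetric operator $\tilde J$. If in addition $\prod\alpha_j=\prod\beta_j$, we call $J$ \emph{symmetrizable}. In that case $J$ and $\tilde J$ are conjugate by multiplication by a positive periodic sequence.

Let $N(E)\in \mathrm{SL}_2$ be the matrix taking $(\psi_0,\psi_1)$ to $(\psi_n,\psi_{n+1})$ for solutions of $\tilde J\psi=E\psi$ on $\Z$. Its trace $\Delta(E)$ is the \emph{discriminant}.

We call a real polynomial $\Delta$ of degree $n$ with positive leading coefficient \emph{oscillating} if $\Delta-2$ and $\Delta+2$ have only real roots. Equivalently, its critical points $\gamma_1>\dots>\gamma_{n-1}$ are real and simple, and $(-1)^i\Delta(\gamma_i)\ge2$. The $i$-th \emph{gap} is \emph{closed} if equality holds here, and \emph{open} otherwise. We use the following standard facts, see \cite{vM} and \cite[Chapters 7 and 8]{Te}.

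\begin{enumerate}
\item[(J1)] The discriminant is oscillating, and $\Delta(E)-2=\det(E-\tilde J)/\prod b_j$. The roots of $\Delta+2$ are the eigenvalues of $\tilde J$ on antiperiodic sequences.
\item[(J2)] The $i$-th gap is closed if and only if $N(\gamma_i)=(-1)^iI$.
\item[(J3)] The eigenvalues of $\tilde J$ satisfy $E_1>E_2\ge E_3>E_4\ge\dots$. An eigenvector for $E_1$ has constant sign. Eigenvectors for $E_2,E_3$ change sign twice per period, and all others at least four times.
\item[(J4)] The symmetric $n$-periodic operators with $b_j>0$ and a given discriminant form a torus, whose dimension is the number of open gaps.
\end{enumerate}

\section{A trace formula and an extremal problem}\label{sec:trace}

Let $P$ be a convex polygon and $A$ a linear operator on $\R^3$. Expanding $AV_j$ in the basis $V_{j+1},V_j,V_{j-1}$, we write
\begin{equation}\label{eq:JA}
AV_j=\alpha_jV_{j+1}+\kappa_jV_j+\beta_jV_{j-1}.
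\end{equation}
This defines a periodic Jacobi operator $J_A$. Rescaling the lifts conjugates it by a positive periodic sequence.

\begin{proposition}\label{prop:trace}
We have
\begin{equation}\label{eq:trace}
\tr(AG_P)=n\tr A-\tr J_A.
\end{equation}
If $J_A$ is symmetrizable, then $A$ is diagonalizable, and its eigenvalues are the three largest eigenvalues of $J_A$. Moreover, $\tilde J_A$ then determines $P$ up to projective equivalence.
\end{proposition}

\begin{proof}
The covector $\xi_j$ vanishes on $V_{j\pm1}$ and equals $1$ on $V_j$. So $\xi_j(AV_j)=\kappa_j$, and \eqref{eq:trace} follows from \eqref{eq:G}.

Send a covector $f$ to the sequence $f(V_j)$. This map is injective, and by \eqref{eq:JA} it intertwines the transpose of $A$ with $J_A$. If $J_A$ is symmetrizable, then $A$ is therefore diagonalizable over $\R$, and the image of the map is spanned by eigenvectors of $J_A$. By convexity, every sequence $f(V_j)$ changes sign at most twice per period. By (J3), the image is the span of the eigenvectors for $E_1,E_2,E_3$. Thus, after rescaling the $V_j$, their three coordinates form a basis of the corresponding subspace for $\tilde J_A$. This determines $P$ projectively.
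\end{proof}

For example, let $\theta=2\pi/n$, $V_j=(1,\cos j\theta,\sin j\theta)$ and $A_0=\operatorname{diag}(0,-1,-1)$. Then $J_0:=J_{A_0}$ has constant coefficients
\[
\alpha_j=\beta_j=b:=\frac1{2-2\cos\theta},\qquad \kappa_j=-2b,
\]
so that $\tr J_0=-\lambda_*$. Its discriminant $\Delta_0$ is given by $\Delta_0(2b\cos\varphi-2b)=2\cos n\varphi$, and all its gaps are closed.

Now fix $a_1>a_2\ge a_3$. Let $\mathcal D$ be the set of oscillating polynomials $\Delta$ such that the first gap is closed and the three largest roots of $\Delta-2$ are $a_1,a_2,a_3$. Denote by $t(\Delta)$ the sum of the roots of $\Delta-2$. For a discriminant, this is the trace of the operator.

\begin{proposition}\label{prop:ext}
Suppose that $\Delta_*\in\mathcal D$ has all gaps closed, except possibly the second. Then $t(\Delta)\le t(\Delta_*)$ for all $\Delta\in\mathcal D$, with equality only for $\Delta=\Delta_*$.
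\end{proposition}

\begin{proof}
Put $\chi(E)=(E-a_1)(E-a_2)(E-a_3)$. For $\Delta\in\mathcal D$ we have
\[
a_1>\gamma_1>a_2\ge\gamma_2\ge a_3>\gamma_3.
\]

First, $t$ attains its maximum on $\mathcal D$. Indeed, if $t(\Delta)\ge t(\Delta_*)$, then the roots of $\Delta-2$ are bounded, since none exceeds $a_1$. Let $p$ be the monic polynomial with these roots. As the first gap is closed, the leading coefficient of $\Delta$ equals $4/\max_{[a_2,a_1]}|p|$, which is a positive continuous function of the roots. The remaining conditions defining $\mathcal D$ are closed. So the set $\{t\ge t(\Delta_*)\}$ is compact.

Next, let $\Delta$ be a maximizer, and suppose that its $i$-th gap is open for some $i\ge3$. On polynomials of degree $n$ near $\Delta$, consider the three coefficients of the remainder modulo $\chi$ and the $n-2$ critical values with indices $l\ne2$. The differentials of these $n+1$ functions take a polynomial $f$ to $f\bmod\chi$ and to the values $f(\gamma_l)$. They are independent, because the points $\gamma_l$, $l\neq2$, are distinct and are not roots of $\chi$. Hence the functions are local coordinates.

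Vary the $i$-th critical value, keeping the other coordinates fixed. The resulting curve stays in $\mathcal D$ in both directions. (The inequality at $\gamma_2$ persists because $a_2,a_3$ remain roots of $\Delta-2$.) Its tangent vector is a nonzero multiple of
\[
f=\chi(E)\prod_{l\ne2,i}(E-\gamma_l),
\]
a polynomial of degree $n$. The derivative of $t$ along $f$ is a nonzero multiple of $t_f-t$, where $t_f$ is the sum of the roots of $f$. Since $\sum_l\gamma_l=(n-1)t/n$, we get
\[
t_f-t=(a_1-t/n)+(a_2-\gamma_2)+(a_3-\gamma_i)>0.
\]
This contradicts maximality. So a maximizer has no open gaps other than the second.

It remains to show that $\mathcal D$ contains only one such polynomial. Let $\Delta,\hat\Delta$ be two of them. Let $\eta,\hat\eta$ be the smallest roots of $\Delta^2-4$ and $\hat\Delta^2-4$, and assume that $\eta\ge\hat\eta$. Then $|\hat\Delta|\le2$ on $[\eta,a_3]$, while $\Delta\ge-2$ on $[a_2,a_1]$. Therefore $g=\Delta-\hat\Delta$ satisfies
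\[
g(\hat\gamma_1)\ge0,\qquad (-1)^ig(\gamma_i)\ge0\quad(3\le i\le n-1),\qquad (-1)^ng(\eta)\ge0.
\]
At all these points $\chi<0$. So the polynomial $g/\chi$, of degree at most $n-3$, has weakly alternating signs at $n-1$ points. Its divided difference over these points is zero and is a sum of terms of one sign. Hence $g/\chi$ vanishes at all of them, and $g=0$.
\end{proof}

\section{Choosing the test operator}\label{sec:test}

Suppose that $A$ and $G_P$ preserve a common flag. Then $\tr(AG_P)$ depends only on their eigenvalues, which leaves three free parameters in $A$. We use one to make $J_A$ symmetrizable and two to close the first gap.

\begin{proposition}\label{prop:test}
Let $P$ be a convex polygon, $L$ a covector positive on its vertices, and $e\in\ker L$ a nonzero vector. Let $0>a_2\ge a_3$. Then there is an operator $A$ with eigenvalues $0,a_2,a_3$ such that $LA=0$, $Ae=a_3e$, and $J_A$ is symmetrizable with closed first gap.
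\end{proposition}

\begin{proof}
Choose coordinates and lifts so that $L$ is the first coordinate, $e=(0,0,1)$, and $V_j=(1,x_j,y_j)$, with the vertices ordered counterclockwise. We look for $A$ of the form
\[
A=\begin{pmatrix}0&0&0\\ p&a_2&0\\ q&r&a_3\end{pmatrix}.
\]
Since $LA=0$, the operator $J_A$ annihilates constants.

Counterclockwise convex $n$-gons in the plane form a connected set. So we may choose a path of data $(P,a_2,a_3)$ with $0>a_2\ge a_3$, indexed by $\tau\in[0,1]$, which ends at the given data and starts at
\[
x_j+\mathrm iy_j=\mathrm e^{\mathrm ij\theta},\qquad a_2=a_3=-1.
\]
Let $\Omega\subset[0,1]\times\R^3$ be the open set of those $(\tau,p,q,r)$ for which all $\alpha_j,\beta_j$ are positive. Define $F\colon\Omega\to\R^3$ by
\[
F=\Big(\sum_j\log\frac{\alpha_j}{\beta_j},\ N_{11}-N_{22},\ N_{12}+N_{21}\Big),\qquad N=N(\gamma_1).
\]
As $\gamma_1$ is a simple root of $\Delta'$, the map $F$ is continuous, and smooth in $p,q,r$. Since $\det N=1$, we have
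\begin{equation}\label{eq:gap}
0\le\Delta(\gamma_1)^2-4=F_2^2+F_3^2-(N_{12}-N_{21})^2.
\end{equation}
Together with (J2), this shows that $F=0$ exactly when $J_A$ is symmetrizable with closed first gap. We find a zero at $\tau=1$ by a degree argument.

\smallskip
\emph{Step 1: the zero set of $F$ is compact.} At a point of $\Omega$, the operator $A+mI$ preserves $\mathcal C$ for large $m$. Hence so does $\exp A$. As $L\exp A=L$, the operator $\exp A$ acts as an affine map of the polygon into itself, so it is bounded uniformly in $\tau$. Its eigenvalues lie in a fixed compact subset of $(0,1]$. Taking logarithms, we see that $A$ is bounded, and hence so are $\alpha_j,\beta_j$.

At a zero of $F$, the two largest eigenvalues of $J_A$ are $0$ and $a_2$, by Proposition~\ref{prop:trace}. So every eigenvalue is at distance at least $|a_2|/2$ from $a_2/2$. Using (J1) and $\Delta(\gamma_1)=-2$, we get
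\[
4\prod\alpha_j=4\prod\beta_j=4\prod b_j=\max_{E\in[a_2,0]}|\det(E-J_A)|\ge(|a_2|/2)^n.
\]
Thus $\alpha_j,\beta_j$ are also bounded away from zero, and zeros of $F$ cannot approach the boundary of $\Omega$.

\smallskip
\emph{Step 2: the only zero at $\tau=0$ is $A_0$.} We have seen that $A_0$ is a zero. Any zero $A$ is diagonalizable, so $r=0$. Glick's operator of the regular polygon commutes with the rotation by $\theta$, so it preserves $\ker L$ and the first coordinate axis. Hence $\tr(AG_P)$ does not depend on $p,q$, and \eqref{eq:trace} gives $\tr J_A=\tr J_0$. By Proposition~\ref{prop:ext}, the discriminant of $J_A$ is $\Delta_0$. By (J4), $\tilde J_A=J_0$. The kernels of $J_A$ and $J_0$ both consist of constants, so the sequence conjugating them is constant. Therefore $J_A=J_0$ and $A=A_0$.

\smallskip
\emph{Step 3: this zero is nondegenerate.} Put $w=p+\mathrm iq$. At $\tau=0$, equation \eqref{eq:JA} reads
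\[
-(\alpha_j+\beta_j)(1-\cos\theta)+\mathrm i(\alpha_j-\beta_j)\sin\theta=-1+(w+\mathrm ir\cos j\theta)\,\mathrm e^{-\mathrm ij\theta}.
\]
Let $(w,r)$ be a vector in the kernel of $dF$ at the origin, and let dots denote derivatives along it. Summing imaginary parts gives $\dot F_1=nr/(2b\sin\theta)$, so $r=0$. Then
\[
\dot\kappa_j=-\dot\alpha_j-\dot\beta_j=\frac{\operatorname{Re}(w\mathrm e^{-\mathrm ij\theta})}{1-\cos\theta},\qquad
\dot\alpha_j-\dot\beta_j=\frac{\operatorname{Im}(w\mathrm e^{-\mathrm ij\theta})}{\sin\theta},\qquad
2\dot b_j=\dot\alpha_j+\dot\beta_{j+1}.
\]
The largest antiperiodic eigenvalue of $J_0$ is double, with eigenvectors $\mathrm e^{\pm\mathrm ij\theta/2}$. The matrix element of the derivative of $\tilde J_A$ between these two vectors is
\[
\sum_j\Big(\dot\kappa_j\mathrm e^{\mathrm ij\theta}+2\dot b_j\mathrm e^{\mathrm i(j+1/2)\theta}\Big)
=\frac{nw}2\left(\frac{1-\cos(\theta/2)}{1-\cos\theta}+\frac1{2\cos(\theta/2)}\right).
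\]
If $w\ne0$, this is nonzero. So at the point $(\delta w,0)$ the double eigenvalue splits by an amount of exact order $\delta$. On the other hand, $F_2$ and $F_3$ are $O(\delta^2)$ there, so $\Delta(\gamma_1)+2=O(\delta^4)$ by \eqref{eq:gap}. Since $\Delta''(\gamma_1)\ne0$, the two largest roots of $\Delta+2$ differ by $O(\delta^2)$. This contradiction shows that $w=0$.

\smallskip
By Steps 2 and 3, the Brouwer degree of $F$ on the slice $\tau=0$ of $\Omega$ is $\pm1$. By Step 1 and homotopy invariance, the degree on the slice $\tau=1$ is the same. So that slice contains a zero.
\end{proof}

\section{Poncelet polygons}\label{sec:pon}

We use standard identities for Jacobi's functions \cite[Chapters 21 and 22]{WW}. For $0\le k<1$ and $x\in\R$, let $P(k,x)$ be the convex $n$-gon with vertices
\[
V_j=V(x_j),\qquad V(x)=(\dn x,\cn x,\sn x),\qquad x_j=x+2jh.
\]
The vector $V(x)$ is proportional to $(1,\sn(x+K),-\cn(x+K)/k')$. So by Jacobi's classical parametrization of the Poncelet map between nested ellipses (see e.g.\ \cite{Sta}), the polygons $P(k,x)$ are precisely the convex Poncelet $n$-gons, up to projective equivalence. For $k=0$ we get the regular polygon.

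\begin{proposition}\label{prop:spec}
Glick's operator of $P(k,x)$ is $\operatorname{diag}(\Lambda_1,\Lambda_3,\Lambda_2)$, and $\lambda_1=\Lambda_1$. The function $\Lambda_1(k)$ is continuous, equals $\lambda_*$ at $k=0$, and tends to $\infty$ as $k\to1$.
\end{proposition}

\begin{proof}
If $x'-x=\pm2h$, then
\[
C=\cn x\cn x'+D\sn x\sn x',\qquad D=\dn x\dn x'+k^2C\sn x\sn x'.
\]
Multiply the first equation by $D$, the second by $C$, and subtract. Since $D^2-k^2C^2=k'^2$, we find that $V(x)$ and $V(x')$ are orthogonal for the bilinear form $Q=\operatorname{diag}(-C,D,k'^2)$. Using $k^2s^2=(1-D)/(1+C)$, we also get
\[
Q(V(x),V(x))=(D-C)\,W(x),\qquad W(x):=1-k^2s^2\sn^2x.
\]
Here $D-C=2k'^2s^2/(1-k^2s^4)>0$. It follows that
\begin{equation}\label{eq:GQ}
nI-G_P=\frac1{D-C}\sum_j\frac{V_j\otimes Q(V_j,\cdot)}{W(x_j)}.
\end{equation}

Let $k>0$. By the addition formulas, the functions $\sn\cn/W$, $\sn\dn/W$ and $\cn\dn/W$ are constant multiples of $f(x+h)-f(x-h)$, with $f=\dn,\cn,\sn$ respectively. As $x_j+h=x_{j+1}-h$, their sums over a period telescope to zero. So $G_P$ is diagonal. Similarly,
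\begin{equation}\label{eq:Z}
Z(x+h)-Z(x-h)=2Z(h)-2k^2scd\,\frac{\sn^2x}{W(x)}
\end{equation}
gives $\sum_j\sn^2x_j/W(x_j)=n\sigma$. Finally,
\[
\frac{\dn^2}{W}=1-k^2c^2\,\frac{\sn^2}{W},\qquad \frac{\cn^2}{W}=1-d^2\,\frac{\sn^2}{W}.
\]
Substituting in \eqref{eq:GQ} yields \eqref{eq:Lambda}. The case $k=0$ follows by continuity of these sums in $k$.

The first coordinate is an eigencovector positive on the vertices, so $\lambda_1=\Lambda_1$. Since $2h<K$, we have $C>0$. Taking $x=0$ and keeping only the term $j=0$ in \eqref{eq:GQ}, we get $\Lambda_1\ge n+C/(D-C)$. As $k\to1$, we have $K-2h\to\infty$, so $C/D=\sn(K-2h)\to1$. Hence $\Lambda_1\to\infty$.
\end{proof}

\begin{proposition}\label{prop:onegap}
Let $0<k<1$. There is a diagonal operator $A_*$, with first entry $0$ and the other two entries distinct and negative, with the following properties.
\begin{enumerate}
\item[(1)] For every polygon $P(k,x)$, the operator $J_{A_*}$ is symmetrizable. Its discriminant $\Delta_*$ does not depend on $x$, and only its second gap is open.
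\item[(2)] Every symmetric periodic Jacobi operator with discriminant $\Delta_*$ equals $\tilde J_{A_*}$ for some $x$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Theta$ and $H$ be Jacobi's theta and eta functions, and put $\nu=H(2h)/H'(0)$. Consider the operator $J$ with coefficients
\[
\alpha_j=\frac{\Theta(x_j-h)}{\Theta(x_j+h)},\qquad \beta_j=\frac1{\alpha_j},\qquad \kappa_j=\nu\big(Z(x_j+h)-Z(x_j-h)\big).
\]
The product of the $\alpha_j$ telescopes to $1$, so $J$ is symmetrizable. For a generic complex number $u$, set
\[
\psi_j=\rho^{\,j}\,\Theta(x_j+u),\qquad \rho=\rho(u):=\frac{H(u-h)}{H(u+h)}.
\]
In the variable $y=x_j-\mathrm iK'$, the ratio $(J\psi)_j/\psi_j$ equals
\[
\rho\,\frac{H(y-h)H(y+2h+u)}{H(y+h)H(y+u)}+\frac1\rho\,\frac{H(y+h)H(y-2h+u)}{H(y-h)H(y+u)}
+\nu\left(\frac{H'}{H}(y+h)-\frac{H'}{H}(y-h)\right).
\]
This is an elliptic function of $y$ with periods $2K,2\mathrm iK'$. At $y=-u$, the first two terms have residues $\nu$ and $-\nu$. At $y=\pm h$, their sum has residue $\pm\nu$, which the third term cancels. So the function is a constant $E(u)$, and $J\psi=E(u)\psi$.

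The same expression is elliptic in $u$. It has simple poles at $u=\pm h$, and no pole at $u=-y$ because it does not depend on $y$. Thus $E(u)$ has order two. Its critical points are the four half periods, and its four critical values are distinct.

For $u=K$, $K+\mathrm iK'$, $\mathrm iK'$, the sequence $\psi_j$ is proportional to $\Theta(x_j)$ times $\dn x_j$, $\cn x_j$, $\sn x_j$ respectively. So with the lifts $\Theta(x_j)V_j$ we have $J=J_{A_*}$, where
\[
A_*=\operatorname{diag}\big(E(K),E(K+\mathrm iK'),E(\mathrm iK')\big).
\]
These entries are real and distinct. By Proposition~\ref{prop:trace} they are the three largest eigenvalues of $J$, and the first is the largest since $\dn>0$. In particular, the second gap is open.

Since $\psi_{j+n}=\rho^n\psi_j$, the discriminant satisfies $\Delta_*(E(u))=\rho^n+\rho^{-n}$, so it does not depend on $x$. Moreover,
\[
\Delta_*(E(u))^2-4=(\rho^n-\rho^{-n})^2
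\]
has only zeros of even order in $u$. Hence every simple root of $\Delta_*^2-4$ is a critical value of $E(u)$, and there are at most four such roots. The smallest and the largest root are simple, and each open gap contributes two more. So only the second gap is open. Subtracting $E(K)I$ from $A_*$, we obtain (1).

By (J4), the symmetric operators with discriminant $\Delta_*$ form a circle, and $x\mapsto\tilde J_{A_*}$ is a continuous map from $\R/4K\Z$ to that circle. By \eqref{eq:Z}, the derivative of $\kappa_j$ in $x$ vanishes only when $x_j\in K\Z$. As $0<2h<K$, this cannot happen for both $j=0$ and $j=1$. So the map is locally injective, and hence onto. This proves (2).
\end{proof}

\section{The spectrum of the infinitesimal monodromy}\label{sec:proof}

We can now prove Theorem~\ref{thm}. Let $P$ be a convex $n$-gon, and let $L$ be the positive eigencovector of $G_P$. Then $G_P$ preserves $\ker L$ and has eigenvalues $\lambda_2,\lambda_3$ there.

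\begin{proof}[Proof of Theorem \ref{thm}(a)]
Apply Proposition~\ref{prop:test} with this $L$, any $e$, and $a_2=a_3=-1$. The resulting operator $A$ is diagonalizable, so it equals $-I$ on $\ker L$. Hence $\tr(AG_P)=-\lambda_2-\lambda_3=\lambda_1-2n$. By \eqref{eq:trace} and Proposition~\ref{prop:ext},
\[
\lambda_1=-\tr J_A\ge-\tr J_0=\lambda_*.
\]
If equality holds, then the discriminant is $\Delta_0$, so $\tilde J_A=J_0$ by (J4). Then $P$ is projectively regular by Proposition~\ref{prop:trace}. The converse is part of Proposition~\ref{prop:spec}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}(b)]
Fix $0<k<1$, and let $0>a_2>a_3$ be the eigenvalues of $A_*$. Put
\[
\varepsilon=\frac{a_2-a_3}{|a_2+a_3|}\in(0,1).
\]
Suppose that $G_P$ has real eigenvalues $\lambda_2\ge\lambda_3$. Apply Proposition~\ref{prop:test} with these $a_2,a_3$, taking for $e\in\ker L$ an eigenvector of $G_P$ with eigenvalue $\lambda_2$. Both $A$ and $G_P$ preserve the flag $\R e\subset\ker L$. Therefore
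\[
\tr(AG_P)=a_3\lambda_2+a_2\lambda_3=\tfrac12|a_2+a_3|\,\big(\lambda_1-2n-\varepsilon(\lambda_2-\lambda_3)\big).
\]
Likewise, $A_*$ and $G_{P(k,x)}$ are both diagonal, so
\[
\tr(A_*G_{P(k,x)})\ge\tfrac12|a_2+a_3|\,\big(\Lambda_1-2n-\varepsilon|\Lambda_2-\Lambda_3|\big).
\]
By Propositions~\ref{prop:ext} and~\ref{prop:onegap}, we have $\tr J_A\le t(\Delta_*)$. In view of \eqref{eq:trace}, this means that $\tr(AG_P)\ge\tr(A_*G_{P(k,x)})$. Thus
\begin{equation}\label{eq:main}
\lambda_1-\varepsilon(\lambda_2-\lambda_3)\ \ge\ \Lambda_1(k)-\varepsilon\,|\Lambda_2(k)-\Lambda_3(k)|.
\end{equation}
If equality holds, then $J_A$ has discriminant $\Delta_*$. By Propositions~\ref{prop:onegap}(2) and~\ref{prop:trace}, the polygon $P$ is then projectively equivalent to some $P(k,x)$.

By (a) and Proposition~\ref{prop:spec}, the range of $\Lambda_1$ is $[\lambda_*,\infty)$. Suppose that two moduli give the same value of $\Lambda_1$. If that value exceeds $\lambda_*$, apply \eqref{eq:main} for each modulus to the Poncelet polygon of the other. This shows that they give the same value of $|\Lambda_2-\Lambda_3|$. If the value is $\lambda_*$, then both polygons are regular by (a), and $\Lambda_2=\Lambda_3$. So $\Phi_n$ is well defined, and Poncelet polygons give equality in (b).

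Applied to all Poncelet polygons, \eqref{eq:main} says that at every $\lambda_0>\lambda_*$ the graph of $\Phi_n$ lies below a line through $(\lambda_0,\Phi_n(\lambda_0))$ of slope $1/\varepsilon>1$. Hence $\Phi_n$ is concave, and $\Phi_n(\lambda)-\lambda$ is strictly increasing.

Now let $P$ be arbitrary. If $\lambda_2,\lambda_3$ are not real, then $(\lambda_2-\lambda_3)^2<0$, and the inequality in (b) is strict. If $\lambda_1=\lambda_*$, then $P$ is regular. In the remaining case, choose $k>0$ with $\Lambda_1(k)=\lambda_1$. Then \eqref{eq:main} gives $\lambda_2-\lambda_3\le\Phi_n(\lambda_1)$, with equality only if $P$ is Poncelet.
\end{proof}

For part (c) we need to know the level sets of $\lambda_1$. Let $\mathcal M$ be the space of labeled convex $n$-gons modulo projective transformations. The next argument is a version of Kingman's convexity theorem for the spectral radius \cite{Ki}.

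\begin{proposition}\label{prop:level}
The function $\lambda_1$ is proper on $\mathcal M$. For every $\lambda>\lambda_*$, the level set $\{\lambda_1=\lambda\}$ is homeomorphic to the sphere $S^{2n-9}$.
\end{proposition}

\begin{proof}
Normalize $V_1=(1,0,0)$, $V_{n-1}=(0,1,0)$, $V_n=(0,0,1)$, and scale $V_2,\dots,V_{n-2}$ to have first coordinate $1$. Write
\[
V_{j+1}-V_j=u_j\,(0,1,-m_j),\qquad m_j=w_j+\dots+w_{n-3},\qquad 1\le j\le n-3.
\]
For $1\le i<j<l\le n-2$ we have
\begin{gather*}
|V_i,V_j,V_l|=\sum_{i\le p<j\le q<l}u_pu_q(m_p-m_q),\qquad |V_i,V_j,V_{n-1}|=\sum_{i\le p<j}u_pm_p,\\
|V_i,V_j,V_n|=\sum_{i\le p<j}u_p,\qquad |V_j,V_{n-1},V_n|=1,
\end{gather*}
and the last three formulas hold for all $1\le i<j\le n-2$ (the last also for $j=1$). So the polygon is convex exactly when all $u_j,w_j$ are positive. The remaining diagonal transformations allow us to set $u_1=w_1=1$. The logarithms of the other $u_j,w_j$ then identify $\mathcal M$ with $\R^{2n-8}$.

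All cyclically ordered determinants are polynomials in $u,w$ with nonnegative coefficients. The determinants $T_j$ are monomials:
\[
T_1=u_1,\quad T_j=u_{j-1}u_jw_{j-1}\ \ (2\le j\le n-3),\quad T_{n-2}=u_{n-3}w_{n-3},\quad T_{n-1}=T_n=1.
\]
By \eqref{eq:pos}, each $\tr G_P^{\,l}$, $l\geq 1$, is therefore a Laurent polynomial with nonnegative coefficients. Its logarithm is a convex function on $\R^{2n-8}$, and hence so is
\[
\log\lambda_1=\lim_{l\to\infty}\frac1l\log\tr G_P^{\,l}.
\]
By part (a), this convex function has a unique minimum point. So it increases strictly to infinity along every ray from that point. Its sublevel sets are then compact convex bodies, and its level sets are their boundaries.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}(c)]
Necessity follows from (a) and (b). For sufficiency, the case $\lambda_1=\lambda_*$ is realized by the regular polygon. So fix $\lambda>\lambda_*$, and let $S=\{\lambda_1=\lambda\}\subset\mathcal M$. Since $n\ge6$, the sphere $S$ is connected and simply connected. The continuous function $(\lambda_2-\lambda_3)^2$ takes the value $\Phi_n(\lambda)^2$ at a Poncelet polygon in $S$. It suffices to show that it also takes a nonpositive value, as it then takes all values in $[0,\Phi_n(\lambda)^2]$.

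Suppose not, so that $\lambda_2>\lambda_3$ everywhere on $S$. The projective line through $X$ and the eigenvector for $\lambda_2$ meets the boundary of the polygon in two points. In the affine chart $L=1$, parametrize the boundary by $\R/n\Z$, linearly on each side, with the $j$-th vertex at $j$. This parametrization depends only on the projective class. The two points define a double covering of $S$, which is trivial because $S$ is simply connected. For the same reason, the parameter of one of the sheets lifts to a continuous function $\varphi\colon S\to\R$.

The cyclic relabeling $R\colon S\to S$ subtracts $1$ from the parameters of both points. It either preserves or swaps the sheets, so $R^2$ preserves them. Hence $\varphi\circ R^2=\varphi-2+nm$ for a fixed integer $m$. Iterating $n$ times and using $R^n=\mathrm{id}$, we get $nm=2$. This is impossible.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
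(i) If $\lambda_2\geq\lambda_3$ are real, then by (b)
\[
\lambda_2\le n+\tfrac12\big(\Phi_n(\lambda_1)-\lambda_1\big),
\]
with equality for Poncelet polygons. The right-hand side is strictly increasing in $\lambda_1$, and its limit at infinity is the limit of $\max(\Lambda_2,\Lambda_3)$ as $k\to1$. Using $D-C=2k'^2s^2/(c^2+s^2d^2)$, we can write
\[
\Lambda_2=n-nZ(h)\,\frac{c^2+s^2d^2}{2k^2s^3cd}.
\]
As $k\to1$, both $h$ and $K-h$ tend to infinity. So $s\to1$, $c/d=\sn(K-h)\to1$, and
\[
Z(h)=\int_0^h\dn^2x\,dx-\frac2n\int_0^K\dn^2x\,dx\ \to\ 1-\frac2n.
\]
Hence $\Lambda_2\to2$, while $\Lambda_3=2n-\Lambda_1-\Lambda_2\to-\infty$. This proves (i).

(ii) The map $P\mapsto(\lambda_1,(\lambda_2-\lambda_3)^2)$ is continuous on $\mathcal M$ and invariant under the pentagram map. It is proper by Proposition~\ref{prop:level}. By (b), its fiber through a Poncelet polygon consists of Poncelet polygons, and so lies in $U$. By properness, the preimage of a small disk around the corresponding value also lies in $U$. This preimage is the required invariant neighborhood.
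\end{proof}

\end{document}
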